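\documentclass[draftcls, onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{A Square-Root Bound on the Exceptions to Zaremba's Conjecture for Polynomials over GF($q$)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we bound the number of exceptions to Zaremba's conjecture for polynomials over a finite field GF($q$). The conjecture asserts that every polynomial is the denominator of a reduced fraction whose partial quotients have bounded degree. In its strong form ($q\ge 3$), the partial quotients are required to be linear. We start by describing continued fractions as walks on lattices, and show that their denominators are distributed in the residue classes of every modulus with an almost Ramanujan error term. We then prove that for every $\varepsilon>0$, at most $q^{(1/2+\varepsilon)n}$ of the $q^n$ monic polynomials of degree $n$ need a partial quotient of degree above $C(\varepsilon)=O(\varepsilon^{-1}\log(2/\varepsilon))$. This holds for all $q$ and $n$. For the strong form, we obtain at most $(\sqrt q+O(1))^n$ exceptions, up to a factor polynomial in $n$ and $q$. Finally, we show that every polynomial of degree $n$ has a multiple of degree at most $(1+\varepsilon)n$ that is not an exception. We do not prove that the set of exceptions is empty.
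\end{abstract}

\section{Introduction}

A linear feedback shift register over GF($q$) outputs the Laurent coefficients of a fraction $g/f$. The denominator $f$ describes the feedback, and the numerator $g$ describes the initial state. The quality of the output is governed by the continued fraction of $g/f$. Partial quotients of small degree give a linear complexity profile close to that of a random sequence, and they also make the two-dimensional polynomial lattice point set of $g/f$ a good digital net \cite{NiedBook}. It is thus natural to ask whether a suitable $g$ exists for a prescribed $f$.

The polynomial form of Zaremba's conjecture \cite{Zaremba} says that it always does: for some $C$ independent of $f$, there is a $g$ coprime to $f$ such that all the partial quotients of $g/f$ have degree at most $C$. It is believed that $C=1$ suffices for $q\ge3$ (the \textit{strong} conjecture), and that $C=2$ suffices for $q=2$. The value $C=1$ is known to suffice for irreducible $f$ over GF($2$) \cite{MS}, and when the degree $n$ of $f$ is small compared to $q$ \cite{Blackburn, Friesen}. Counting arguments give bounds that are logarithmic in $n$ \cite{Nied87}. Further results appear in \cite{Lauder} and in the survey part of \cite{Malagoli}.

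Over the integers, Bourgain and Kontorovich \cite{BK} proved the conjecture for a set of density one, and Magee, Oh and Winter \cite{MOW} reduced the number of exceptions by a small power. A proof of the integer conjecture was recently announced in \cite{Shkredov, Zhang}. These works do not treat polynomials. They rely on expansion in $\mathrm{SL}_2$ modulo integers, whose counterparts in positive characteristic \cite{Bradford, LSG} cover restricted families of square-free moduli. Explicit spectral gaps for large thin subgroups of $\mathrm{SL}_2(\mathbb{Z})$ are given in \cite{Gamburd, CM}.

In this work, we show that the number of exceptions to the polynomial conjecture is at most about the \textit{square root} of the number of polynomials. This holds over every finite field when $C$ is a large constant, and already for $C=1$ when the field is large. The result falls short of the conjecture itself, which asks for no exceptions at all. To the best of our knowledge, however, no bound of this strength has appeared for polynomials. As in \cite{BK}, we estimate a variance by the circle method. The difference is that our estimate for residue classes is strong enough to cover all the frequencies, so no minor arcs are left.

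The estimate comes from viewing a continued fraction as a walk on lattices, where a large partial quotient is an excursion to a large height. When the leading coefficients of the denominator are weighted by a non-trivial character, a step of the walk is a multiple of an isometry, and forbidding heights costs nothing. For the trivial character, we start from Drinfeld's theorem on the unrestricted walk \cite{Drinfeld, Morgenstern} and show that little is lost by the restriction. For large $C$, the reason is that a forbidden excursion takes many steps, so a walk contains few of them.

The rest of the paper has five parts. Section \ref{sec:model} defines the problem and the lattice walk. The norm of the step operator is studied in Section \ref{sec:structure}. In Section \ref{sec:residues}, we derive the distribution of the denominators in residue classes. The main results, Theorems \ref{thm:linear}, \ref{thm:bounded} and \ref{thm:multiple}, are proved in Section \ref{sec:exceptions}, and Section \ref{sec:conclusion} discusses what remains open.

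\section{Problem Model and Lattice Walk}
\label{sec:model}

We write $\Fq$ for GF($q$), and set $A=\Fq[x]$, $\pi=1/x$, $K=\Fq((\pi))$ and $\cO=\Fq[[\pi]]$. The absolute value on $K$ satisfies $|f|=q^{\deg f}$ for $f \in A$, and $K^2$ carries the maximum norm.

\subsection{Continued fractions and multiplicities}

We use the following standard facts \cite{Schmidt}. Each $\alpha\in\pi\cO$ has a unique continued fraction $[0;a_1,a_2,\ldots]$, whose partial quotients $a_i\in A$ have positive degree. Its convergents $P_i/Q_i$, starting with $P_0/Q_0=0/1$, satisfy
\begin{equation}
\label{eq:conv}
d_i\triangleq\deg Q_i=\deg a_1+\cdots+\deg a_i,\qquad |Q_i\alpha-P_i|=q^{-d_{i+1}},
\end{equation}
where $d_{i+1}=\infty$ if the expansion ends at index $i$. A reduced fraction $P/Q$ is a convergent of $\alpha$ if and only if $|\alpha-P/Q|<|Q|^{-2}$.

\begin{definition}
Let $f\in A$ have degree $n\ge1$, and let $C$ be a positive integer or $\infty$. The multiplicity $\nu_C(f)$ is the number of $g\in A$ coprime to $f$, with $\deg g<n$, such that all the partial quotients of $g/f$ have degree at most $C$. We call $f$ a $C$-exception if $\nu_C(f)=0$.
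\end{definition}

Note that $\nu_\infty$ is the Euler function $\varphi$ of $A$, and that $\nu_C(cf)=\nu_C(f)$ for $c\in\Fq^\times$.

\begin{example}\upshape
\label{ex:small}
Let $q=2$. Since $x/(x^2+x+1)=[0;x+1,x]$, the polynomial $x^2+x+1$ is not a $1$-exception. The only numerator available for $x^2+x$ is $g=1$, so $x^2+x$ is a $1$-exception.
\end{example}

Throughout, $\sum_f$ runs over all the polynomials of degree exactly $n$, monic or not. We compare $\nu_C$ to a scaled Euler function, by setting
\begin{equation}
\kappa\triangleq\frac{\sum_f\nu_C(f)}{\sum_f\varphi(f)},\qquad \Delta(f)\triangleq\nu_C(f)-\kappa\varphi(f).
\end{equation}
Thus $0<\kappa\le1$ and $\sum_f\Delta(f)=0$.

\begin{lemma}
\label{lem:main_term}
We have $\kappa\ge(1-q^{-C})^n$, and $\varphi(f)\ge q^n/(2n)$ for every $f$ of degree $n$.
\end{lemma}
This elementary lemma is proved in Appendix \ref{app:main_term}.

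\subsection{Lattice representation}

Let $G=\GL_2(K)$, $G_0=\GL_2(\cO)$ and $\Gamma=\GL_2(A)$. A matrix $M\in G$ represents the lattice of row vectors $yM$, $y\in A^2$. Its \textit{height} is
\begin{equation}
\hgt(M)\triangleq\log_q\frac{|\det M|}{\min_{y\in A^2\setminus\{0\}}\|yM\|^2}.
\end{equation}
The height is invariant under scalars, under $\Gamma$ on the left and under $G_0$ on the right.

We call $M$ \textit{balanced} if $M=x^{-t}\gamma u$ with $t\in\mathbb{Z}$, $\gamma\in\Gamma$ and $u\in G_0$. In this case $\hgt(M)=0$, and $t$ is determined by $|\det M|$. A vector $y\in A^2$ is \textit{marked} for a balanced $M$ if $x^tyM\in\cO^\times\times\pi\cO$. As $A\cap\cO=\Fq$, the marked vectors are
\begin{equation}
\label{eq:marked}
c\,v_u\gamma^{-1},\qquad c\in\Fq^\times,
\end{equation}
where $v_u\in\Fq^2$ is defined by $v_uu\equiv(1,0)\pmod\pi$. A matrix that is not balanced has no marked vectors.

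A string $s=(s_1,\ldots,s_{2n})\in\Fq^{2n}$ defines the series $\alpha=\sum_is_i\pi^i$ and the walk
\begin{equation}
M_j=T_{s_1}\cdots T_{s_j}=\mat{\pi^j}{\sum_{i\le j}s_i\pi^i}{0}{1},\qquad\text{where } T_c\triangleq\mat{\pi}{\pi c}{0}{1},
\end{equation}
for $j=0,\ldots,2n$. The next lemma is the familiar geodesic description of continued fractions, in our notation.

\begin{lemma}
\label{lem:walk}
For $2d_i\le j\le 2d_{i+1}$ with $j\le 2n$, we have $\hgt(M_j)=\min\{j-2d_i,\,2d_{i+1}-j\}$. The matrix $M_{2n}$ is balanced if and only if $d_l=n$ for some $l$, and then its marked vectors are $c(Q_l,-P_l)$, $c\in\Fq^\times$. The map $s\mapsto P_l/Q_l$ is a bijection from such strings to the fractions in $\pi\cO$ whose reduced denominator has degree $n$.
\end{lemma}
\begin{proof}
Multiplying on the right by an element of $G_0$, we may replace the upper-right entry of $M_j$ by $\alpha$. By \eqref{eq:conv}, the primitive vector $(Q_i,-P_i)$ then gives a lattice vector of norm $\max\{q^{d_i-j},q^{-d_{i+1}}\}\le q^{-j/2}$. The norms of two independent lattice vectors have product at least $|\det M_j|=q^{-j}$. Hence this vector is a shortest one, which gives the height.

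If $M_{2n}$ is balanced, its height is zero, so $n=d_l$ for some $l$. Conversely, let $n=d_l$, and let $\gamma\in\Gamma$ have the rows $(Q_l,-P_l)$ and $(Q_{l-1},-P_{l-1})$. By \eqref{eq:conv}, the rows of $x^n\gamma M_{2n}$ lie in $\cO^\times\times\pi\cO$ and in $\pi\cO\times\cO^\times$, respectively. Thus $M_{2n}$ is balanced, with the stated marked vectors. Finally, a fraction in $\pi\cO$ with reduced denominator of degree $n$ is a convergent of $\alpha$ exactly when its first $2n$ coefficients are $s_1,\ldots,s_{2n}$.
\end{proof}

In words, a partial quotient of degree $d$ is an excursion that climbs to height $d$ and returns to height $0$, in $2d$ steps.

\begin{example}\upshape
For the two fractions of Example \ref{ex:small}, the heights along the walk are $0,1,0,1,0$ and $0,1,2,1,0$, respectively.
\end{example}

\subsection{The step operator}
\label{sec:operator}

Fix a monic $r\in A$, a function $\Phi:A/(r)\to\mathbb{C}$ and a continuous character $\psi$ of $\cO^\times$. Let $k\ge1$ be the least positive integer such that $\psi$ is trivial on $1+\pi^k\cO$. We will estimate
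\begin{equation}
S_C(\Phi,\psi)\triangleq\sum_f\nu_C(f)\,\Phi(f)\,\psi(\pi^nf).
\end{equation}
Here $\Phi$ tests the residue of $f$ modulo $r$, and $\psi$ tests its $k$ leading coefficients.

Write $e_1=(1,0)^T$ and define the groups
\begin{align*}
\Gamma'&=\{\gamma\in\Gamma:\gamma e_1\equiv e_1\!\!\pmod r\},\qquad \Lambda=x^{\mathbb{Z}}\,\Gamma',\\
H&=\{h\in G_0: h_{12}\in\pi\cO,\ h_{21}\in\pi^{k-1}\cO\}.
\end{align*}
The map $h\mapsto\psi(h_{11})$ is a character of $H$. The group $\Lambda$ is discrete and $G$ is unimodular, so the Haar measure with $\mathrm{vol}(H)=1$ induces a right-invariant measure on $\Lambda\backslash G$. Let $\cH$ be the space of functions $Y\in L^2(\Lambda\backslash G)$ such that $Y(Mh)=\psi(h_{11})Y(M)$ for all $h\in H$. The \textit{step operator} is
\begin{equation}
(UY)(M)\triangleq\sum_{c\in\Fq}Y(MT_c).
\end{equation}
A direct calculation, given in Appendix \ref{app:U}, shows that $U$ maps $\cH$ to itself. We denote by $B_C$ the multiplication by the indicator of $\hgt\le C$, which is an orthogonal projection of $\cH$.

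We attach to $(\Phi,\psi)$ the function
\begin{equation}
F(M)\triangleq\sum_{y\text{ marked for }M}\Phi(ye_1)\,\psi(x^tyMe_1).
\end{equation}
It is left $\Lambda$-invariant. In addition, right multiplication by $h\in H$ preserves $\cO^\times\times\pi\cO$, and on this set it multiplies the first coordinate by $h_{11}$ modulo $\pi^k$. Thus $F(Mh)=\psi(h_{11})F(M)$. Expanding the powers of $U$ and using Lemma \ref{lem:walk}, we obtain
\begin{equation}
\label{eq:count}
S_C(\Phi,\psi)=\sum_{\substack{s\in\Fq^{2n}:\ \hgt(M_j)\le C\text{ for all }j}}F(M_{2n})=\big((B_CU)^{2n}F\big)(I).
\end{equation}

\begin{lemma}
\label{lem:norms}
Every $Y\in\cH$ satisfies $|Y(I)|\le q^{3/2}\|Y\|$. In addition, $F\in\cH$ and $\|F\|^2\le q^{k+2}|r|\sum_{b\in A/(r)}|\Phi(b)|^2$.
\end{lemma}
\begin{proof}
The function $|Y|$ is constant on the image of $H$ in $\Lambda\backslash G$, which has measure $1/|\Lambda\cap H|$. The group $\Lambda\cap H$ consists of lower-triangular matrices over $\Fq$, so it has at most $q^3$ elements. This proves the first claim.

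As $F$ is supported on balanced matrices, \eqref{eq:marked} and the Cauchy--Schwarz inequality give
\[
\|F\|^2\le\int_{G_0}\sum_{\gamma\in\Gamma'\backslash\Gamma}|F(\gamma u)|^2du\le(q-1)\int_{G_0}\sum_{c\in\Fq^\times}\sum_{\gamma\in\Gamma'\backslash\Gamma}|\Phi(c\,v_u\gamma^{-1}e_1)|^2du.
\]
Distinct cosets give distinct vectors $\gamma^{-1}e_1$ modulo $r$, and the linear form $cv_u$ takes each value $|r|$ times on $(A/(r))^2$. The claim follows from $\mathrm{vol}(G_0)=[G_0:H]=(q+1)q^{k-1}$ and $(q-1)^2(q+1)\le q^3$.
\end{proof}

\section{Structural Properties of the Step Operator}
\label{sec:structure}

The trivial bound on the norm of $U$ is $q$. In this section, we show that it can essentially be replaced by $\sqrt q$. We start with non-trivial characters, where the argument is local. It is the calculation behind the classical formula for the modulus of a Hecke eigenvalue at a prime dividing the conductor of the character \cite{Li}.

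\begin{lemma}
\label{lem:isometry}
If $\psi$ is non-trivial, then $\|UY\|=\sqrt q\,\|Y\|$ for all $Y\in\cH$. Consequently, $|S_C(\Phi,\psi)|\le q^{3/2}q^n\|F\|$ for every $C$, including $C=\infty$.
\end{lemma}
\begin{proof}
Write $N_c=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$, so that $T_{c'}^{-1}T_c=N_{c-c'}$. By the invariance of the measure,
\[
\|UY\|^2=q\sum_{c\in\Fq}I_c,\qquad\text{where } I_c=\int Y(MN_c)\overline{Y(M)}\,dM.
\]
Let $c\ne0$. By the choice of $k$, there is a unit $z\equiv1\pmod{\pi^{k-1}}$ with $\psi(z)\ne1$. Put $e=(1-z)/c$. The matrices
\[
h=\mat{1}{0}{e}{z},\qquad h'=\mat{z}{0}{e}{1}
\]
belong to $H$ and satisfy $hN_c=N_ch'$. The substitution $M\mapsto Mh$ therefore gives $I_c=\psi(z)I_c$, that is, $I_c=0$. Only $I_0=\|Y\|^2$ remains. The second claim follows from \eqref{eq:count} and Lemma \ref{lem:norms}.
\end{proof}

\subsection{The trivial character}
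\label{sec:trivial}

Assume now that $\psi=1$, so that $k=1$. The cosets $G/K^\times G_0$ are the vertices of the $(q+1)$-regular Bruhat--Tits tree $\mathcal{T}$, and the cosets $G/K^\times H$ are its directed edges. The edge $M$ has the endpoints $M$ and $M\omega$, where $\omega=\left(\begin{smallmatrix}0&\pi\\1&0\end{smallmatrix}\right)$. All the neighbours of a vertex of height $0$ have height $1$. A vertex of height $i\ge1$ has $q$ neighbours of height $i-1$ and one of height $i+1$ \cite[Ch.~II, \S1.6]{Serre}. The only deep result we need is the following.

\begin{theorem}[Drinfeld \cite{Drinfeld}; see Morgenstern \cite{Morgenstern}]
\label{thm:drinfeld}
Let $\Gamma'$ be a subgroup of $\GL_2(A)$ that contains a principal congruence subgroup, and equip $\Gamma'\backslash\mathcal{T}$ with the finite measure induced by Haar measure. The adjacency operator of $\mathcal{T}$ has norm at most $2\sqrt q$ on the functions in $L^2(\Gamma'\backslash\mathcal{T})$ that are orthogonal to the indicators of the two parity classes of vertices.
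\end{theorem}
Drinfeld's theorem bounds the cuspidal spectrum. The continuous spectrum lies in $[-2\sqrt q,2\sqrt q]$, and the two indicators span the residual spectrum.

Let $P$ be the orthogonal projection of $\cH$ obtained by averaging over $G_0$ on the right, and let $(JY)(M)=Y(M\omega)$. As $\omega$ normalizes $H$ and $\omega^2$ is a scalar, $J$ is a unitary involution of $\cH$. We have $T_c=\omega\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$, and the matrices $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$ together with $I$ represent $G_0/H$. Therefore,
\begin{equation}
\label{eq:U}
U=J\big((q+1)P-1\big),
\end{equation}
and $\cA\triangleq(q+1)PJP$ is the adjacency operator on the range of $P$. That is, $U$ is the non-backtracking operator of the tree.

Let $(EY)(M)$ be the average of $Y(\gamma M)$ over $\gamma\in\Gamma'\backslash\Gamma$. Then $E$ is the orthogonal projection onto the $\Gamma$-invariant functions. It commutes with $P$, with $J$, and with multiplication by any bounded function of the height. All these operators thus preserve $\cH_0\triangleq\ker E$. The parity classes are $\Gamma$-invariant, so Theorem \ref{thm:drinfeld} gives $\|\cA\|\le2\sqrt q$ on $\cH_0$. The passage from $\cA$ to $U$ is standard (see, e.g., \cite{LP}), and we include it for completeness.

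\begin{lemma}
\label{lem:powers}
On $\cH_0$, we have $\|U^j\|\le q^2(j+1)^2q^{j/2}$ for all $j\ge0$.
\end{lemma}
\begin{proof}
From \eqref{eq:U} we get $PU=\cA P-PJ$ and $PU^2=\cA PU-qP$. By induction,
\[
PU^i=p_i(\cA)P-p_{i-1}(\cA)PJ,
\]
where $p_{-1}=0$, $p_0=1$ and $p_{i+1}(\lambda)=\lambda p_i(\lambda)-qp_{i-1}(\lambda)$. These are scaled Chebyshev polynomials, with $|p_i|\le(i+1)q^{i/2}$ on $[-2\sqrt q,2\sqrt q]$. Hence $\|PU^i\|\le(2i+1)q^{i/2}$. By \eqref{eq:U} again, $\|U^{i+1}\|\le\|U^i\|+(q+1)\|PU^i\|$. Summing over $i<j$ gives $\|U^j\|\le1+(q+1)j^2q^{(j-1)/2}$, which implies the claim.
\end{proof}

\section{Denominators in Residue Classes}
\label{sec:residues}

Lemma \ref{lem:powers} applies to the unrestricted walk. We now insert the projections $B_C$, first for $C=1$ and later for large $C$. In both cases we assume that $\psi=1$ and $F\in\cH_0$.

\subsection{Linear partial quotients}

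The vertices of heights $0$ and $1$ span a biregular graph with degrees $q+1$ and $q$. Its adjacency operator is a compression of $\cA$, so it inherits the bound $2\sqrt q$. We combine this with the usual recurrence for non-backtracking walks on biregular graphs \cite{Hashimoto}. Define
\begin{equation}
\mu\triangleq\frac{2q+1+\sqrt{8q+1}}{2}.
\end{equation}

\begin{lemma}
\label{lem:linear}
If $F\in\cH_0$, then $|S_C(\Phi,1)|\le q^{3/2}\cdot9n^2q^2\mu^n\|F\|$ for $C=1$ and for $C=\infty$.
\end{lemma}
\begin{proof}
For $C=\infty$, this follows from \eqref{eq:count} and Lemmas \ref{lem:norms} and \ref{lem:powers}, since $\mu\ge q$. For $C=1$, write $B=B_1$, $Y_j=(BU)^jF$ and $X_j=PY_j$. Note that $B$ commutes with $P$. The functions $X_j$ and $Y_j$ are supported on height $0$ for even $j$ and on height $1$ for odd $j$, and
\begin{equation}
\label{eq:Yrec}
Y_{j+1}=BJ\big((q+1)X_j-Y_j\big).
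\end{equation}
The operator $B'=JBJ$ retains the edges whose second endpoint has height at most $1$. We have $B'Y_j=Y_j$, by \eqref{eq:Yrec} for $j\ge1$ and because $F$ is supported on height $0$ for $j=0$. Counting the neighbours of height at most $1$ gives $(q+1)PB'X_j=(c_j+1)X_j$, where $c_j=q$ for even $j$ and $c_j=q-1$ for odd $j$. Hence
\[
PJY_{j+1}=PB'\big((q+1)X_j-Y_j\big)=c_jX_j.
\]
Put $\cA_1=B\cA B$. Applying $P$ to \eqref{eq:Yrec}, we obtain $X_{j+1}=\cA_1X_j-c_{j-1}X_{j-1}$ for $j\ge1$. Three consecutive instances of this relation give
\begin{equation}
\label{eq:Xrec}
X_{j+2}=\big(\cA_1^2-(2q-1)\big)X_j-q(q-1)X_{j-2},\qquad j\ge2.
\end{equation}

On $\cH_0$, the self-adjoint operator $\cA_1^2-(2q-1)$ has its spectrum in $[-2q+1,2q+1]$. For $\lambda$ in this interval, the roots $z_1,z_2$ of $z^2-\lambda z+q(q-1)$ have modulus at most $\mu$. Thus the polynomial $R_i(\lambda)=\sum_{t=0}^iz_1^tz_2^{i-t}$ is bounded there by $(i+1)\mu^i$. With $R_{-1}=0$ and with $R_i$ evaluated at this operator, the solution of \eqref{eq:Xrec} is
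\[
X_{2i+e}=R_{i-1}X_{2+e}-q(q-1)R_{i-2}X_e,\qquad i\ge1,\ e\in\{0,1\}.
\]
Using $\|X_j\|\le q^j\|F\|$ for $j\le3$, we get $\|X_{2i+e}\|\le2iq^3\mu^{i-1}\|F\|$. It follows that $\|X_j\|\le2nq^2\mu^{n-1}\|F\|$ for all $j<2n$. Finally, \eqref{eq:Yrec} and $\mu\ge q+1$ give
\[
\|Y_{2n}\|\le\|F\|+(q+1)\sum_{j<2n}\|X_j\|\le5n^2q^2\mu^n\|F\|.
\]
The lemma now follows from \eqref{eq:count} and Lemma \ref{lem:norms}.
\end{proof}

\subsection{Partial quotients of bounded degree}

The number $\mu$ is close to $q$ only when $q$ is large. For a fixed field we use a different argument, which takes advantage of the length of the forbidden excursions. Let
\begin{equation}
\label{eq:param}
0<\eta\le\tfrac1{10},\qquad a\triangleq12+3\log_2(1/\eta).
\end{equation}

\begin{lemma}
\label{lem:bounded}
If $F\in\cH_0$ and $4a/\eta\le C\le\infty$, then $|S_C(\Phi,1)|\le q^{3/2}\cdot q^{(1+\eta)n+a+1}\|F\|$.
\end{lemma}
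\begin{proof}
Consider a walk for which $M_{2n}$ is balanced. By Lemma \ref{lem:walk}, it stays at height at most $C$ if and only if it never visits height $C+1$. It visits this height at most twice for each partial quotient of degree above $C$. The degrees sum to $n$, so there are at most $2n/C$ visits.

We apply inclusion--exclusion to the set of visiting times. Sets of more than $2n/C$ times contribute nothing. If $D$ denotes multiplication by the indicator of $\hgt=C+1$, we obtain the exact identity
\[
S_C(\Phi,1)=\sum_{0\le i\le2n/C}(-1)^i\sum_{\substack{j_0+\cdots+j_i=2n\\ j_0,\ldots,j_i\ge1}}\big(U^{j_0}DU^{j_1}\cdots DU^{j_i}F\big)(I).
\]
For $C=\infty$ only $i=0$ occurs. The operator $D$ is a contraction that preserves $\cH_0$. By Lemmas \ref{lem:norms} and \ref{lem:powers}, $|S_C(\Phi,1)|\le q^{3/2}q^n\,\Sigma\,\|F\|$, where
\[
\Sigma=\sum_{0\le i\le2n/C}\ \sum_{j_0+\cdots+j_i=2n}\ \prod_{t=0}^iq^2(j_t+1)^2.
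\]
Put $\tau=2^{-\eta/4}$, so that $1-\tau\ge\eta/8$. Then
\[
\sum_{j\ge0}q^2(j+1)^2\tau^j\le\frac{2q^2}{(1-\tau)^3}\le\frac{2^{10}q^2}{\eta^3}\le q^a.
\]
We multiply each term of $\Sigma$ by $1=\tau^{-2n}\prod_t\tau^{j_t}$ and drop the condition on the sum of the $j_t$. This gives
\[
\Sigma\le\tau^{-2n}\sum_{0\le i\le2n/C}q^{a(i+1)}\le q^{\eta n/2}\,q^{2an/C+a+1}\le q^{\eta n+a+1},
\]
as required.
\end{proof}

\subsection{A bound for every modulus}

To treat the two cases together, we define
\begin{equation}
\label{eq:W}
W\triangleq\begin{cases}9n^2q^2\mu^n,&\text{if }C=1,\\ q^{(1+\eta)n+a+1},&\text{if }C\ge4a/\eta,\end{cases}
\end{equation}
and assume from now on that $C$ is of one of these types. Let $\mathcal{P}_n$ be the space of polynomials of degree at most $n$, and extend $\Delta$ by zero to $\mathcal{P}_n$. For a monic $r$ and an integer $\ell\ge0$, consider the $\Fq$-linear map
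\[
\rho_{r,\ell}:\mathcal{P}_n\to A/(r)\times\cO/(\pi^\ell),\qquad f\mapsto(f\bmod r,\ \pi^nf\bmod\pi^\ell).
\]
We denote by $\Delta_{r,\ell}(b,w)$ the sum of $\Delta$ over the preimage of $(b,w)$.

\begin{theorem}
\label{thm:residues}
For every monic $r$ and every $\ell\ge0$,
\begin{equation}
\sum_{b,w}|\Delta_{r,\ell}(b,w)|^2\le4q^{\deg r+\ell+6}\,W^2.
\end{equation}
\end{theorem}
\begin{proof}
We claim that for every $\Phi$ and $\psi$,
\begin{equation}
\label{eq:both}
\Big|\sum_f\Delta(f)\Phi(f)\psi(\pi^nf)\Big|=|S_C(\Phi,\psi)-\kappa S_\infty(\Phi,\psi)|\le2q^{3/2}W\|F\|.
\end{equation}
For non-trivial $\psi$, this follows from Lemma \ref{lem:isometry} and $W\ge q^n$. For $\psi=1$, let $\bar\Phi$ be the average of $\Phi(y\gamma^{-1}e_1)$ over $\gamma\in\Gamma'\backslash\Gamma$, where $y\in A^2$ is primitive. This constant does not depend on $y$, because $\Gamma$ is transitive on primitive vectors. Hence $F-EF$ is the function attached to $(\Phi-\bar\Phi,1)$. It lies in $\cH_0$ and its norm is at most $\|F\|$. Since $\sum_f\Delta(f)=0$, replacing $\Phi$ by $\Phi-\bar\Phi$ does not change the left-hand side of \eqref{eq:both}. The claim then follows from Lemma \ref{lem:linear} or Lemma \ref{lem:bounded}.

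The function $\Delta_{r,\ell}(b,\cdot)$ is supported on the unit group of $\cO/(\pi^\ell)$, which is the trivial group when $\ell=0$. Every character $\psi$ of this group has $k\le\ell+1$. Maximizing \eqref{eq:both} over $\Phi$ with $\sum_b|\Phi(b)|^2=1$, and using Lemma \ref{lem:norms}, we get
\[
\sum_b\Big|\sum_w\Delta_{r,\ell}(b,w)\psi(w)\Big|^2\le4q^3W^2\cdot q^{\ell+3}|r|.
\]
It remains to average over $\psi$ and apply Parseval's identity.
\end{proof}

\section{The Number of Exceptions}
\label{sec:exceptions}

In this section, we pass from residue classes to individual polynomials. We start with a form of the Farey dissection for polynomials \cite{Hayes}.

\begin{lemma}
\label{lem:farey}
Let $m=\lfloor n/2\rfloor+1$. Every linear map $\theta:\mathcal{P}_n\to\Fq$ has the form $\theta'\circ\rho_{r,\ell}$, with $\theta'$ linear, $r$ monic and $\deg r+\ell=m$.
\end{lemma}
\begin{proof}
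The equations $\theta(x^ir)=0$, for $0\le i\le n-m$, are $n-m+1$ linear conditions on $r\in\mathcal{P}_m$. As $m+1>n-m+1$, they have a monic solution. Put $\ell=m-\deg r$. The kernel of $\rho_{r,\ell}$ consists of the multiples of $r$ of degree at most $n-\ell$, so it equals $r\mathcal{P}_{n-m}$. Thus $\theta$ vanishes on this kernel.
\end{proof}

\begin{theorem}
\label{thm:variance}
With $W$ as in \eqref{eq:W},
\begin{equation}
\label{eq:variance}
\sum_f\big(\nu_C(f)-\kappa\varphi(f)\big)^2\le8q^{n/2+8}\,W^2.
\end{equation}
\end{theorem}
\begin{proof}
Fix a non-trivial additive character $\chi$ of $\Fq$, and write $\widehat\Delta(\theta)=\sum_f\Delta(f)\chi(\theta(f))$. Consider a pair $(r,\ell)$ with $\deg r+\ell=m$. The target of $\rho_{r,\ell}$ has $q^m$ elements, so Parseval's identity and Theorem \ref{thm:residues} give
\[
\sum_{\theta'}|\widehat\Delta(\theta'\circ\rho_{r,\ell})|^2=q^m\sum_{b,w}|\Delta_{r,\ell}(b,w)|^2\le4q^{2m+6}W^2.
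\]
There are fewer than $2q^m$ such pairs, and by Lemma \ref{lem:farey} they account for every $\theta$. Therefore,
\[
\sum_f\Delta(f)^2=q^{-n-1}\sum_\theta|\widehat\Delta(\theta)|^2\le8q^{3m-n+5}W^2.
\]
The theorem follows from $3m\le3n/2+3$.
\end{proof}

\subsection{The strong conjecture}

\begin{theorem}
\label{thm:linear}
For all $q$ and $n$, the number of monic $1$-exceptions of degree $n$ is at most
\begin{equation}
2592\,n^6q^{12}\beta_q^{\,n},\qquad\text{where }\beta_q\triangleq\sqrt q\left(\frac{\mu}{q-1}\right)^2=\sqrt q+O(1).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:main_term}, each exception contributes at least $(q-1)^{2n}/(4n^2)$ to the left-hand side of \eqref{eq:variance}. The right-hand side equals $648\,n^4q^{n/2+12}\mu^{2n}$. The estimate for $\beta_q$ follows from $\mu=q+O(\sqrt q)$.
\end{proof}

\begin{example}\upshape
We have $\beta_9<8.9$, $\beta_{16}<8.8$ and $\beta_{256}<19.2$. Thus, over GF($256$), all but $O(19.2^n)$ of the $256^n$ monic polynomials of degree $n$ are denominators of continued fractions with linear partial quotients. Since $\mu/(q-1)$ decreases with $q$, the theorem gives an exponential saving for every $q\ge9$.
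\end{example}

\subsection{Arbitrary finite fields}

When larger partial quotients are allowed, the exponent approaches $1/2$ over every field. For $0<\varepsilon\le1$, define
\begin{equation}
C(\varepsilon)\triangleq\left\lceil\frac{40}{\varepsilon}\left(12+3\log_2\frac{10}{\varepsilon}\right)\right\rceil.
\end{equation}

\begin{theorem}
\label{thm:bounded}
Let $C\ge C(\varepsilon)$. For all $q$ and $n$, the inequality
\begin{equation}
\label{eq:asymptotic}
|\nu_C(f)-\kappa\varphi(f)|\le q^{-\varepsilon n/10}\,\kappa\varphi(f)
\end{equation}
holds for all but at most $q^{(1/2+\varepsilon)n}$ monic polynomials of degree $n$. In particular, there are at most $q^{(1/2+\varepsilon)n}$ monic $C$-exceptions of degree $n$.
\end{theorem}
\begin{proof}
Take $\eta=\varepsilon/10$ in \eqref{eq:param}, so that $C\ge4a/\eta$. If $n\le C$, then $\nu_C=\varphi$ and there is nothing to prove. We thus assume that $n>C$, which gives $\eta n>4a$. We have $1-q^{-C}\ge1-\eta/2\ge q^{-\eta}$, and $2n\le(2/\eta)2^{\eta n}\le q^{\eta n+a}$. By Lemma \ref{lem:main_term},
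\begin{equation}
\label{eq:lower}
\kappa\varphi(f)\ge q^{(1-2\eta)n-a}.
\end{equation}
A polynomial that violates \eqref{eq:asymptotic} therefore contributes at least $q^{(2-6\eta)n-2a}$ to the left-hand side of \eqref{eq:variance}. The right-hand side is at most $q^{(5/2+2\eta)n+2a+13}$. Hence there are at most $q^{(1/2+8\eta)n+4a+13}$ such polynomials, and $4a+13\le8a<2\eta n$.
\end{proof}

As a consequence, \textit{every} family of more than $q^{(1/2+\varepsilon)n}$ monic polynomials of degree $n$ has a member that is not a $C(\varepsilon)$-exception, regardless of its structure. For example, for small $\varepsilon$ and large $n$ one may require the feedback polynomial to be primitive, or prescribe fewer than $(1/2-\varepsilon)n$ of its coefficients at arbitrary positions.

\subsection{Multiples of a prescribed polynomial}

Our last result has no exceptional set. It says that any feedback polynomial can be accommodated by a slightly longer register.

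\begin{theorem}
\label{thm:multiple}
For every $q$, every polynomial $r$ of degree $d\ge1$ has a non-zero multiple of degree at most $(1+\varepsilon)d$ that is not a $C(\varepsilon)$-exception.
\end{theorem}
\begin{proof}
Let $C=C(\varepsilon)$ and $\eta=\varepsilon/10$. We may assume that $r$ is monic and that $d>C$, as otherwise $r$ itself is not an exception. Put $n=\lfloor(1+\varepsilon)d\rfloor$, so that $n\ge(1+9\eta)d$.

Take $\psi=1$, and let $\Phi$ be the indicator of $0\in A/(r)$. The function $F$ is then invariant under the larger group $\{\gamma\in\Gamma:\gamma_{21}\equiv0\pmod r\}$, which we use in place of $\Gamma'$. The first claim of Lemma \ref{lem:norms}, Section \ref{sec:trivial}, Lemma \ref{lem:bounded} and \eqref{eq:both} hold for this group with the same proofs. Distinct cosets $\gamma$ now give unimodular vectors $\gamma^{-1}e_1$ that are not unit multiples of each other modulo $r$. At most one of them is annihilated by $v_u$. The integral in the proof of Lemma \ref{lem:norms} thus gives $\|F\|^2\le(q-1)^2(q+1)\le q^3$. By \eqref{eq:both},
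\[
\Big|\sum_{f:\,r\mid f}\Delta(f)\Big|\le2q^3W\le q^{(1+\eta)n+a+5}.
\]
On the other hand, $r$ has at least $q^{n-d}$ multiples of degree $n$, so \eqref{eq:lower} gives
\[
\sum_{f:\,r\mid f}\kappa\varphi(f)\ge q^{(2-2\eta)n-d-a}.
\]
The second quantity exceeds the first, because $(1-3\eta)n\ge(1+3\eta)d>d+2a+5$. Hence $\nu_C(f)>0$ for some multiple $f$ of $r$ of degree $n$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We bounded the number of exceptions to Zaremba's conjecture for polynomials by about the square root of the number of polynomials. For partial quotients of large bounded degree, the bound holds over every finite field, and for linear partial quotients it holds over large fields. Both results follow from an estimate for residue classes that is uniform in the modulus. The same estimate showed that every polynomial has a multiple of slightly larger degree that is not an exception.

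The conjecture itself remains open. Theorem \ref{thm:multiple} shows where our method stops. For $n=d$, the multiples of $r$ of degree $n$ are its scalar multiples, so a positive count would prove the conjecture. At this point the main term is about $q^{(1-2\eta)d}$ and our error bound is about $q^{(1+\eta)d}$. Any saving of a fixed power of $q^d$ in this error bound, uniform in $C$, would therefore suffice. Another direction is to exploit cancellation between different moduli in Theorem \ref{thm:variance}, where each modulus is now estimated separately.

\appendices

\section{Proof of Lemma \ref{lem:main_term}}
\label{app:main_term}

Choose uniformly a fraction in $\pi\cO$ whose reduced denominator has degree $n$. Then $\kappa$ is the probability that all its partial quotients have degree at most $C$. There are $(q-1)q^d$ polynomials of degree $d$, so exactly $q^n(q-1)^l$ fractions have prescribed degrees $0<d_1<\cdots<d_l=n$. It follows that the set $\{d_1,\ldots,d_{l-1}\}$ contains each element of $\{1,\ldots,n-1\}$ independently, with probability $1-1/q$.

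The partial quotients have degree at most $C$ if and only if this set meets every run of $C$ consecutive integers in $\{1,\ldots,n-1\}$. These are at most $n$ increasing events, each of probability $1-q^{-C}$. Increasing events in a product space are positively correlated \cite{Harris}, which gives $\kappa\ge(1-q^{-C})^n$.

For the second claim, let $p_1,\ldots,p_t$ be the distinct monic irreducible factors of $f$, in non-decreasing order of degree. There are at most $q^d$ monic irreducible polynomials of degree at most $d$, because $p\mapsto x^{d-\deg p}p$ is injective on them. Hence $|p_i|\ge\max\{2,i\}$, and
\[
\frac{\varphi(f)}{q^n}=\prod_{i=1}^t\Big(1-\frac1{|p_i|}\Big)\ge\frac12\prod_{i=2}^t\Big(1-\frac1i\Big)=\frac1{2t}\ge\frac1{2n}.
\]
\qed

\section{Invariance of $\cH$ under the Step Operator}
\label{app:U}

An element of $H$ has the form
\[
h=\mat{b_1}{\pi b_2}{\pi^{k-1}b_3}{b_4},\qquad b_2,b_3\in\cO,\quad b_1,b_4\in\cO^\times.
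\]
For $c\in\Fq$, let $c'\in\Fq$ be the residue of $(b_1c+b_2)/b_4$ modulo $\pi$. The map $c\mapsto c'$ is a permutation of $\Fq$, and
\[
T_{c'}^{-1}hT_c=\mat{b_1-c'\pi^kb_3}{b_1c+b_2-c'(\pi^kb_3c+b_4)}{\pi^kb_3}{\pi^kb_3c+b_4}.
\]
This matrix has the same determinant as $h$, and its upper-right entry lies in $\pi\cO$ by the choice of $c'$. It therefore belongs to $H$, and its upper-left entry is congruent to $b_1$ modulo $\pi^k$. For $Y\in\cH$ we obtain $Y(MhT_c)=\psi(b_1)Y(MT_{c'})$. Summing over $c$ gives $(UY)(Mh)=\psi(h_{11})(UY)(M)$. Left invariance and square integrability are preserved by right translations, so $UY\in\cH$. \qed

\end{document}
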